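\documentclass[12pt,oneside]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\invp}{[\tfrac{1}{p}]}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Frac}{Frac}

\begin{document}

\title{Extending $p$-divisible groups in the relative case:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $R$ be a relative base ring, such as $\cO_K[\![s_1,\ldots,s_d]\!]$, over the integers of a $p$-adic field of ramification degree $e$. Moon proved that for $e<p-1$, a $p$-divisible group over $R\invp$ extends to $R$ as soon as all of its finite levels do, and that this fails over $\cO_K[\![s]\!]$ for $e\geq p$. We give short proofs of both statements which use no classification of $p$-divisible groups. The first is reduced by Nakayama's lemma to Raynaud's theorem on finite flat group schemes over a discrete valuation ring. For the second, we construct a two-dimensional formal group law in which $(\varpi,s)$ is a point of order $p$, where $\varpi$ is a uniformizer, and divide by this point. We also recover the application to Barsotti-Tate deformation rings.
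\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:1}

Fix an odd prime $p$ and a perfect field $k$ of characteristic $p$. Let $K/W(k)\invp$ be a totally ramified extension of finite degree $e$, with ring of integers $\cO_K$ and uniformizer $\varpi$. We are interested in the rings $R=R_0\otimes_{W(k)}\cO_K$ of \cite{moon}, which are recalled in Section~\ref{sec:2}. The reader may keep in mind $\cO_K[\![s_1,\ldots,s_d]\!]$ and $\cO_K\langle t_1^{\pm1},\ldots,t_d^{\pm1}\rangle$.

Over $\cO_K$ itself, a result of Raynaud says that good reduction of a $p$-divisible group can be tested one level at a time.

\begin{thm}\emph{(\cite[Proposition 2.3.1]{raynaud})}
A $p$-divisible group $G$ over $K$ has a $p$-divisible model over $\cO_K$, unique up to isomorphism, provided that every $G[p^n]$ has a finite flat model over $\cO_K$.
\end{thm}

The purpose of this paper is to give a simple proof of the relative version, which is due to Moon.

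\begin{thm}\label{thm:main}\emph{(\cite[Theorem 1.2]{moon})}
\begin{enumerate}
\item[(1)] Let $e<p-1$. If $G$ is a $p$-divisible group over $R\invp$ all of whose levels $G[p^n]$ extend to finite locally free group schemes over $R$, then $G$ has an extension to a $p$-divisible group over $R$, unique up to isomorphism.
\item[(2)] Let $e\geq p$ and $R=\cO_K[\![s]\!]$. Then some $p$-divisible group over $R\invp$ has no extension to a $p$-divisible group over $R$, although all of its levels extend to finite locally free group schemes over $R$.
\end{enumerate}
\end{thm}

Moon proves (1) through Kim's relative Breuil-Kisin classification \cite{kim}, \'etale $\varphi$-modules and a finiteness theorem for connections. Gabber and Vasiu \cite[Corollary 1]{gv} deduce (1) from a purity theorem, whose proof rests on the two-dimensional case of Vasiu and Zink \cite{vz}, on formal geometry and on Grothendieck-Messing theory. Their result is stronger, and also covers $e=p-1$. Part (2) is obtained in \cite{moon} from \cite[Theorem 28]{vz}. There a suitable map of finite group schemes is produced from the classification by Breuil modules over a two-dimensional base, and one then embeds a finite group scheme in an abelian scheme. The recent paper \cite{gatine} relies on the same construction.

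Our proof of (1) works directly with the given models. Each point of the special fiber is the center of a discrete valuation $v$ with $v(p)=e$, and over its valuation ring Raynaud's full faithfulness theorem is available. The points of codimension one provide the transition maps between the models, and the remaining points show that these maps are exact on every fiber. For (2), we start from the torsion point we want, namely $(\varpi,s)$, and solve for the formal group by successive approximation. Apart from standard facts, (1) uses only Raynaud's Theorem~\ref{thm:raynaud}, and (2) uses only the functional equation lemma and Tate's paper \cite{tate}.

Several of the ideas have earlier sources. The reduction of full faithfulness to primes of height one is Tate's. Moon already specializes Kisin modules to discrete valuation rings in \cite[Proposition 4.1]{moon}, and the valuations we choose appear in \cite[Proposition 2]{gv}. The result closest to our Proposition~\ref{prop:exact} is \cite[Proposition 15]{vz}, which is proved with Breuil modules. Dividing by a subgroup that degenerates at the closed point is the mechanism of the Raynaud-Ogus-Gabber example (cf.\ \cite[Section 6]{djo} and \cite[Lemma 27]{vz}). Our contribution to (2) is the construction of such a subgroup in Proposition~\ref{prop:point}.

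Theorem~\ref{thm:main} is proved in Sections~\ref{sec:2}--\ref{sec:4}. In Section~\ref{sec:5} we derive from it Moon's application to the locus of Barsotti-Tate representations.

\section{Finite Group Schemes over the Relative Base}\label{sec:2}

By a \textit{finite flat group} we mean a commutative finite locally free group scheme of $p$-power order. Regular rings are noetherian.

Let $R$ be a regular domain and $\fq$ a nonzero prime ideal. The associated graded ring of $R_\fq$ is a polynomial ring over a field, so
\[
v_\fq(r)=\max\{n : r\in\fq^nR_\fq\}\qquad(0\neq r\in R)
\]
extends to a discrete valuation of $\Frac(R)$. Its valuation ring $\cV_\fq$ dominates $R_\fq$, and is equal to $R_\fq$ when $\fq$ has height one. We will prove Theorem~\ref{thm:main}(1) for every ring $R$ with the following property.
\begin{itemize}
\item[$(*)$] $R$ is a regular domain of characteristic $0$, and $v_\fq(p)<p-1$ for all primes $\fq$ containing $p$.
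\end{itemize}

In \cite[Section 2]{moon}, the ring $R_0$ is built from $W(k)\langle t_1^{\pm1},\ldots,t_d^{\pm1}\rangle$ by successively taking $p$-completed \'etale extensions, $p$-completed localizations, and completions along ideals containing $p$. It is assumed that $R_0/pR_0$ is a domain. The other assumptions made there will not be needed.

\begin{lem}\label{lem:base}
For such $R_0$, the ring $R=R_0\otimes_{W(k)}\cO_K$ satisfies $(*)$ if $e<p-1$.
\end{lem}

\begin{proof}
The three operations preserve the class of noetherian, $p$-adically complete, $p$-torsion free rings which are regular modulo $p$. Hence $R$ is noetherian, $\varpi$-adically complete and $\varpi$-torsion free, and $R/\varpi R=R_0/pR_0$ is a regular domain. In particular $R$ is a domain of characteristic $0$. If $\varpi\in\fq$, the regularity of $R_\fq/\varpi R_\fq$ shows that $R_\fq$ is regular and that $\varpi$ belongs to a regular system of parameters. Thus $v_\fq(p)=e$. Every maximal ideal contains $\varpi$, so $R$ is regular.
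\end{proof}

We recall Raynaud's theorem on finite flat groups, in which neither completeness nor a perfect residue field is required.

\begin{thm}\label{thm:raynaud}\emph{(\cite[Th\'eor\`eme 3.3.3 and Corollaire 3.3.6]{raynaud})}
Let $\cV$ be a discrete valuation ring of mixed characteristic $(0,p)$ whose normalized valuation satisfies $v(p)<p-1$. Then the generic fiber functor is fully faithful on finite flat groups over $\cV$.
\end{thm}

\noindent In particular, a homomorphism $f\colon H\to H'$ over $\cV$ which is generically a closed immersion is a closed immersion. Indeed, the schematic closure $H''\subset H'$ of the generic image is a finite flat group, and $f$ factors through a map $H\to H''$. This map is generically an isomorphism, hence an isomorphism.

\begin{prop}\label{prop:exact}
Suppose $R$ satisfies $(*)$, and let $H$ and $H'$ be finite flat groups over $R$. Every homomorphism $H_{R[1/p]}\to H'_{R[1/p]}$ extends uniquely to a homomorphism $f\colon H\to H'$. If the given map is a closed immersion (resp.\ faithfully flat), then so is $f$.
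\end{prop}

\begin{proof}
On coordinate rings, the given map is an element of $M\invp$, where $M=\Hom_R(\cO(H'),\cO(H))$ is a finite projective $R$-module. This element lies in $M_\fq$ for every prime $\fq$ of height one. That is clear if $p\notin\fq$, and follows from Theorem~\ref{thm:raynaud} over $R_\fq$ if $p\in\fq$. Since $R$ is normal, the element lies in $M$. Uniqueness and compatibility with the Hopf algebra structures can be checked after inverting $p$. This gives $f$.

Suppose that $f$ is a closed immersion over $R\invp$, and let $C$ be the cokernel of $f^*\colon\cO(H')\to\cO(H)$. It is a finite $R$-module with $C\invp=0$. Let $\fq$ be any prime containing $p$. As noted above, $f$ becomes a closed immersion over $\cV_\fq$, so $C\otimes_R\cV_\fq=0$. The residue field of $\cV_\fq$ is an extension of the residue field $\kappa(\fq)$ of $R_\fq$. Hence $C\otimes_R\kappa(\fq)=0$, and $C_\fq=0$ by Nakayama's lemma. Thus $C=0$ and $f$ is a closed immersion.

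The remaining case follows, because a homomorphism of finite flat groups is faithfully flat if and only if its Cartier dual is a closed immersion.
\end{proof}

We will also use the following standard fact in dimension two.

\begin{lem}\label{lem:surface}\emph{(cf.\ \cite[Chapter V, Lemma 6.2]{fc})}
Let $R$ be a regular domain of dimension $2$, and let $U\subset\Spec R$ be an open subscheme containing all primes of height at most one. Then every finite flat group over $U$ extends to a finite flat group over $R$.
\end{lem}

\begin{proof}
Extend its coordinate algebra to a finite $R$-module, and take the double dual. The result is reflexive, hence locally free by the Auslander-Buchsbaum formula. By normality, maps over $U$ between finite locally free $R$-modules extend uniquely to $R$. So the Hopf algebra structure extends.
\end{proof}

\section{Formal Groups with a Prescribed Torsion Point}\label{sec:3}

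We regard $X=(X_1,X_2)$ as a column vector, and write $X^{(q)}=(X_1^q,X_2^q)$. Let $a=(a_{ij})$ be a $2\times2$ matrix of indeterminates, and let $\Lambda=\Z_p[a_{ij}]$, with the $\Z_p$-linear Frobenius lift $\sigma(a_{ij})=a_{ij}^p$. We let $\sigma$ act on power series over $\Lambda\invp$ through their coefficients. We need the following case of the functional equation lemma.

\begin{thm}\label{thm:fel}\emph{(\cite[Section 10.2]{hazewinkel})}
Let $c_1,c_2\in M_2(\Lambda)$, and let $\ell(X)$ be the pair of power series over $\Lambda\invp$, without constant term, defined by the recursion
\[
\ell(X)=X+\frac{c_1}{p}\,(\sigma\ell)(X^{(p)})+\frac{c_2}{p}\,(\sigma^2\ell)(X^{(p^2)}).
\]
Then the commutative formal group law $F(X,Y)=\ell^{-1}(\ell(X)+\ell(Y))$ has coefficients in $\Lambda$.
\end{thm}

We take $c_1=a$ and $c_2=1$. Multiplication by $p$ in the resulting law $F$ is $[p](X)=\ell^{-1}(p\,\ell(X))$.

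\begin{lem}\label{lem:pseries}
There are a column vector $g(X)$ and a $2\times2$ matrix $b(X)$, with entries in $\Lambda[\![X]\!]$ having no constant term, such that
\begin{equation}\label{eq:pseries}
[p](X)=p\,g(X)+\bigl(a+b(X)\bigr)X^{(p)}.
\end{equation}
Modulo $p$ and the entries of $a$, the $i$-th component of $[p](X)$ is a unit times $X_i^{p^2}$.
\end{lem}

\begin{proof}
Differentiating $\ell(F(X,Y))=\ell(X)+\ell(Y)$ with respect to $Y$ at $Y=0$ shows that the Jacobian matrix $\ell'(X)$ is the inverse of $\frac{\partial F}{\partial Y}(X,0)$. So it lies in $\mathrm{GL}_2(\Lambda[\![X]\!])$. The identity $\ell'([p](X))\cdot[p]'(X)=p\,\ell'(X)$ then gives $[p]'(X)\equiv0\bmod p$. Therefore $[p](X)$ is, modulo $p$, a series in $X_1^p$ and $X_2^p$. Up to terms of degree greater than $p$ we have $\ell(X)=X+p^{-1}aX^{(p)}$, and hence
\[
[p](X)=pX+(1-p^{p-1})\,aX^{(p)}+(\text{terms of degree}>p).
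\]
These two facts give (\ref{eq:pseries}).

When $a=0$, the $i$-th component of $\ell$ is $\sum_{n\geq0}p^{-n}X_i^{p^{2n}}$. So the $i$-th component of $[p]$ is a series in $X_i$ alone, equal to $pX_i+(1-p^{p^2-1})X_i^{p^2}$ up to terms of higher degree. This proves the last assertion.
\end{proof}

\begin{prop}\label{prop:point}
Let $e\geq p$ and $R=\cO_K[\![s]\!]$. There are a $p$-divisible group $\Gamma$ of height $4$ over $R$ and a section $x\in\Gamma[p](R)$ which is zero at the closed point of $\Spec R$ and nonzero at every other point.
\end{prop}

\begin{proof}
Let $\fm$ be the maximal ideal of $R$, and let $x$ be the column vector with entries $\varpi$ and $s$. Since $e\geq p$, the row vector $c=(p/\varpi^p,\,0)$ has entries in $R$, and $p=c\,x^{(p)}$.

For a $2\times2$ matrix $\alpha$ with entries in $\fm$, denote by a subscript $\alpha$ the specialization along $\Lambda\to R$, $a\mapsto\alpha$. By (\ref{eq:pseries}),
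\[
[p]_\alpha(x)=\bigl(\alpha+N(\alpha)\bigr)x^{(p)},\qquad\text{where }N(\alpha)=g_\alpha(x)\,c+b_\alpha(x).
\]
Each entry of the $2\times2$ matrix $N(\alpha)$ has the form $\sum_{i+j\geq1}P_{ij}(\alpha)\varpi^is^j$, where the $P_{ij}$ are fixed polynomials over $R$ in the entries of $\alpha$. Hence $N(\alpha)$ has entries in $\fm$, and
\[
\alpha\equiv\beta\bmod\fm^n\quad\Longrightarrow\quad N(\alpha)\equiv N(\beta)\bmod\fm^{n+1}.
\]
Since $R$ is complete, the sequence $\alpha_0=0$, $\alpha_{n+1}=-N(\alpha_n)$ converges to a matrix $\alpha$ with entries in $\fm$ such that $\alpha+N(\alpha)=0$. For this $\alpha$ we have $[p]_\alpha(x)=0$.

By the last assertion of Lemma~\ref{lem:pseries}, the local homomorphism $[p]_\alpha^*\colon R[\![X]\!]\to R[\![X]\!]$ has closed fiber $k[\![X]\!]/(X_1^{p^2},X_2^{p^2})$. Its source and target are complete regular local rings of the same dimension, so it is finite free of rank $p^4$. The kernels of multiplication by $p^n$ on $F_\alpha$ therefore form a $p$-divisible group $\Gamma$ of height $4$ (\cite[Section 2.2]{tate}). The vector $x$ is a section of $\Gamma[p]$, and it is zero at a prime $\fq$ exactly when $\varpi,s\in\fq$.
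\end{proof}

\section{Extending $p$-divisible Groups}\label{sec:4}

We first treat small ramification. By Lemma~\ref{lem:base}, the following statement contains Theorem~\ref{thm:main}(1).

\begin{thm}\label{thm:small}
Suppose $R$ satisfies $(*)$. Let $G$ be a $p$-divisible group over $R\invp$, and for each $n\geq1$ let $G_n$ be a finite flat group over $R$ extending $G[p^n]$. Then the $G_n$ are the levels of a $p$-divisible group over $R$ extending $G$. Any two extensions of $G$ are isomorphic, by a unique isomorphism inducing the identity on $G$.
\end{thm}

\begin{proof}
Multiplication by $p^n$ on $G[p^{n+1}]$ factors as
\[
G[p^{n+1}]\twoheadrightarrow G[p]\hookrightarrow G[p^{n+1}].
\]
By Proposition~\ref{prop:exact}, multiplication by $p^n$ on $G_{n+1}$ therefore factors as a faithfully flat map $j\colon G_{n+1}\to G_1$ followed by a closed immersion. So $G_{n+1}[p^n]=\ker j$ is a finite flat group extending $G[p^n]$. By the same proposition, the identity of $G[p^n]$ extends to an isomorphism $G_n\cong G_{n+1}[p^n]$. Since $G_n$ has order $p^{nh}$, where $h$ is the height of $G$, the resulting system $(G_n)$ is a $p$-divisible group by definition (\cite[Section 2.1]{tate}), and it extends $G$. Uniqueness follows by applying Proposition~\ref{prop:exact} at each level.
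\end{proof}

We turn to large ramification.

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Let $\Gamma$ and $x$ be as in Proposition~\ref{prop:point}, and let $U$ be the complement of the closed point in $\Spec R$. The homomorphism $\iota\colon\Z/p\Z\to\Gamma[p]$ with $\iota(1)=x$ is a closed immersion on every fiber over $U$. By Nakayama's lemma it is a closed immersion over $U$. So the quotient $G_U=\Gamma_U/\iota(\Z/p\Z)$ is a $p$-divisible group over $U$. Let $G$ be its restriction to $R\invp$. By Lemma~\ref{lem:surface}, each $G_U[p^n]$, and hence each $G[p^n]$, extends to a finite flat group over $R$.

Suppose that $G$ extends to a $p$-divisible group $G_R$ over $R$. Tate's theorem \cite[Theorem 4]{tate} says that over a normal noetherian domain of characteristic $0$, the generic fiber functor on $p$-divisible groups is fully faithful. Thus the quotient map and its complementary isogeny extend to homomorphisms
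\[
\phi\colon\Gamma\to G_R,\qquad\psi\colon G_R\to\Gamma,\qquad\text{with }\psi\phi=p,\quad\phi\psi=p.
\]
Their kernels $D\subset\Gamma[p]$ and $D'\subset G_R[p]$ are finite group schemes over $R$.

We claim that $\cO(D)$ is free of rank $p$. Since $\phi\psi=p$, the map $\phi$ is an epimorphism of fppf sheaves. Hence the sequence
\[
0\to D\to\Gamma[p]\xrightarrow{\ \phi\ }D'\to0
\]
is exact, and on every fiber the orders of $D$ and $D'$ have product $p^4$. These orders are $p$ and $p^3$ at the generic point, and they cannot decrease under specialization. So they are also $p$ and $p^3$ at the closed point. Thus $\cO(D)$ is generated by $p$ elements and has generic rank $p$, which proves the claim.

The section $\phi(x)$ is zero because it is so generically. Hence $\iota$ factors through $D$. The map $\iota^*\colon\cO(D)\to\cO(\Z/p\Z)$ is a map between free $R$-modules of rank $p$, and it is surjective over $U$. Its determinant lies in no prime of height one, so it is a unit. Therefore $\iota\colon\Z/p\Z\to D$ is an isomorphism. This is impossible, since $\iota(1)=x$ is zero at the closed point.
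\end{proof}

\section{Barsotti-Tate Deformation Ring in Dimension 2}\label{sec:5}

In this section $R$ is a ring as in Lemma~\ref{lem:base}, of Krull dimension $2$. We follow the strategy of \cite[Section 5]{moon}. Let $\mathcal{G}_R$ be the \'etale fundamental group of $\Spec R\invp$. The Tate module identifies $p$-divisible groups over $R\invp$ with finite free $\Z_p$-representations of $\mathcal{G}_R$. A $\mathbf{Q}_p$-representation is called \textit{Barsotti-Tate} if it is the rational Tate module of a $p$-divisible group over $R$. A representation of finite cardinality is called \textit{torsion Barsotti-Tate} if it comes from a finite flat group over $R$.

\begin{lem}\label{lem:subquotient}
Torsion Barsotti-Tate representations are stable under finite direct sums, subrepresentations and quotients.
\end{lem}

\begin{proof}
The case of direct sums is clear. Let $H$ be a finite flat group over $R$. A subrepresentation corresponds to a finite \'etale subgroup of $H_{R[1/p]}$; let $H'$ be its schematic closure in $H$. The finite $R$-module $\cO(H')$ is torsion free. So it is locally free over an open subscheme $U$ containing $\Spec R\invp$ and all primes of height one. By flatness, $H'_U$ is a subgroup scheme of $H_U$. Now apply Lemma~\ref{lem:surface} to $H'_U$ and $H_U/H'_U$.
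\end{proof}

Fix an absolutely irreducible $\mathbf{F}_p$-representation of $\mathcal{G}_R$. By \cite[Theorem 2.3]{dsl}, it has a universal deformation $V$, which is a finite free module over a profinite local ring $A_{\mathrm{univ}}$.

\begin{thm}\emph{(\cite[Theorem 5.7]{moon})}
Let $e<p-1$. There is a closed ideal $\fa_{\mathrm{BT}}\subset A_{\mathrm{univ}}$ with the following property. For every finite flat $\Z_p$-algebra $A$ and every continuous $\Z_p$-algebra map $f\colon A_{\mathrm{univ}}\to A$, the representation $V\otimes_{A_{\mathrm{univ}},f}A\invp$ is Barsotti-Tate if and only if $f(\fa_{\mathrm{BT}})=0$.
\end{thm}

\begin{proof}
Let $\mathcal{I}$ be the set of open ideals $\fa$, the unit ideal included, for which $V/\fa V$ is torsion Barsotti-Tate. By Lemma~\ref{lem:subquotient}, $\mathcal{I}$ is stable under finite intersections and under passing to larger ideals. Let $\fa_{\mathrm{BT}}$ be the intersection of all its members. By compactness, an open ideal belongs to $\mathcal{I}$ if and only if it contains $\fa_{\mathrm{BT}}$.

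Put $T=V\otimes_{A_{\mathrm{univ}},f}A$ and $\fa_n=f^{-1}(p^nA)$. Then $T/p^nT$ contains $V/\fa_nV$, and is a quotient of a finite direct sum of copies of it. Hence $f(\fa_{\mathrm{BT}})=0$ if and only if $T/p^nT$ is torsion Barsotti-Tate for all $n$. If this holds, then $T\invp$ is Barsotti-Tate by Theorem~\ref{thm:small}. Conversely, if $T\invp$ is Barsotti-Tate, we can arrange that $p^mT'\subset T\subset T'$ for some $m$, where $T'$ is the Tate module of a $p$-divisible group over $R$. Then $T/p^nT$ is a subquotient of $T'/p^{n+m}T'$, so it is torsion Barsotti-Tate by Lemma~\ref{lem:subquotient}.
\end{proof}

Finally, let $e\geq p$ and $R=\cO_K[\![s]\!]$, and let $T$ be the Tate module of the group $G$ constructed in Section~\ref{sec:4}. Every $T/p^nT$ is torsion Barsotti-Tate, but $T$ is not the Tate module of a $p$-divisible group over $R$. This recovers \cite[Proposition 5.8]{moon}. The introduction of \cite{moon} words that result in terms of $T\invp$. We claim only the statement about the lattice, since our $G$ is isogenous to $\Gamma_{R[1/p]}$.

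\end{document}
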